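\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Af{{\mathbb A}}
\def\K{{\mathcal K}}
\def\D{{\mathcal D}}
\def\eps{\varepsilon}
\def\Ter{\operatorname{Ter}}
\def\Sym{\operatorname{Sym}}
\def\mult{\operatorname{mult}}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}

\title{Curves with empty Terracini loci in even-dimensional projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a projective space of odd dimension, the rational normal curve is the only
smooth curve with empty Terracini loci. In even dimension further examples are
known, and no classification was available. We prove that, for $k\geq3$, a smooth
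nondegenerate curve in $\PP^{2k}$ has $k$ distinct points with linearly dependent
tangent lines, unless it is a rational normal curve or an elliptic normal curve.
No generality assumption is made. This completes the classification in $\PP^N$
for all $N\neq4$. The exception is necessary: in $\PP^4$ there are smooth rational
curves of every degree $d\geq5$ with pairwise disjoint tangent lines.
\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\PP^N$ be a smooth, irreducible, nondegenerate complex curve. If
$2r\leq N+1$, the tangent lines at $r$ general points of $C$ span a $\PP^{2r-1}$.
The {\it Terracini locus} $\Ter_r(C)$ parametrizes the sets of $r$ {\it distinct}
points whose tangent lines span a smaller space. These loci were introduced in
\cite{BC1}; as in \cite{GSTT}, we consider them for $2\leq r\leq (N+1)/2$. They
record where the map from the abstract secant variety to $\PP^N$ fails to be an
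immersion.

The first problem about them is to decide when they are all empty. Ballico and
Chiantini \cite[Prop.~7]{BC2} proved that for odd $N$ this happens only for the
rational normal curve; their theorem has recently been extended to higher
dimensions and higher osculating spaces in \cite{LLR}. Galuppi, Santarsiero,
Torrance and Turatti \cite[\S4]{GSTT} took up the problem and showed that this
answer is wrong for even $N$: elliptic normal curves have empty Terracini loci
(see also \cite{BV}), and so does a rational quintic in $\PP^4$. They gave
sufficient conditions for emptiness, and the classification remained open. We
obtain it in every even dimension $N\geq6$.

\begin{thm}\label{main}
Let $k\geq3$ and let $C\subset\PP^{2k}$ be a smooth, irreducible, nondegenerate
curve. Then $\Ter_k(C)=\emptyset$ if and only if $C$ is a rational normal curve
or an elliptic normal curve. In all other cases, every component of $\Ter_k(C)$
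has dimension at least $k-2$.
\end{thm}

A dependent set of tangent lines stays dependent when it is enlarged. Together
with the theorem of Ballico and Chiantini, this gives:

\begin{cor}
Let $N\geq3$ and $N\neq4$. A smooth, irreducible, nondegenerate curve in $\PP^N$
has all its Terracini loci empty if and only if it is a rational normal curve,
or $N$ is even and it is an elliptic normal curve.
\end{cor}

The locus $\Ter_k(C)$ is the off-diagonal part of a determinantal subscheme of the
symmetric product $C_k$, the {\it Terracini scheme}, whose enumerative geometry
was studied by Ciliberto \cite{Ci}. For $N=2k$ its expected codimension is two,
and its class vanishes only for the curves in Theorem \ref{main}. For $k=2$, this
computation is the one by which Day \cite[Thm.~4.13]{Da} singles out the same two
kinds of curves. The class alone does not produce distinct points, however,
because the whole scheme may lie on the diagonal. In $\PP^4$ this happens in
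every degree.

\begin{thm}\label{four}
For every $d\geq5$, the map $u\mapsto[1:u:u^2:u^{d-1}:u^d]$ embeds $\PP^1$ as a
curve of degree $d$ in $\PP^4$ whose tangent lines are pairwise disjoint.
\end{thm}

The case $d=5$ is the quintic of \cite{GSTT}, where it was checked by computer.
We do not classify the curves in $\PP^4$ with this property (cf.\ Question
\ref{quest}).

\subsection{Methods of proof}
Suppose that the Terracini scheme lies on the diagonal. We first show that each
of its components comes either from a hyperflex of $C$, or from a correspondence
along which an osculating $3$-space meets another tangent line. Such
correspondences are relatives of the tangential degeneracies studied in
\cite{Ka,BP}. We do not exclude them a priori. Instead we determine the
multiplicities of the resulting components and bound their degrees by the
Pl\"ucker formula.

Hyperflexes are the main difficulty, since their contribution is not determined
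by their vanishing sequences. Projecting from general tangent lines, we reduce
to $\PP^6$. A dependent triple of tangent lines is then a cusp of the plane
curve obtained by projecting from two of them. When the two points of tangency
approach a hyperflex, these plane projections tend to linear families of nets,
each containing a fixed pencil. Every ramification point of the pencil is a cusp
of one of the nets. Ramification points are easy to count, and they outnumber
the cusps that the correspondences can supply, except for two kinds of vanishing
sequences. These are handled by degeneration to monomial curves.

\subsection{Plan of the paper}
Section \ref{scheme} describes the Terracini scheme and its possible components
on the diagonal. In \S\ref{monomial} we collect facts on monomial series and
prove Theorem \ref{four}. Correspondences are studied in \S\ref{corr}, and the
two families of monomial curves in \S\ref{triples}. Hyperflexes are treated in
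\S\ref{flex}, where the proof of Theorem \ref{main} is completed.

\section{The Terracini scheme}\label{scheme}

Let $C$ be a smooth connected projective curve of genus $g$, let $L$ be a line
bundle of degree $d$, and let $V\subset H^0(L)$ have dimension $n$. We put
\[ e:=d-n+1. \]
For an effective divisor $Z$, let $\sn Z\subset V^*$ be the annihilator of
$V(-Z)$. We call $Z$ {\it dependent} if $\dim\sn Z<\deg Z$. Given a local
coordinate and a trivialization of $L$, evaluation at $z$ is a vector
$\gamma(z)\in V^*$, and $\sn{mz}$ is spanned by
$\gamma(z),\ldots,\gamma^{(m-1)}(z)$. We say that $V$ is {\it immersive} if $2p$
is independent for all $p$. A {\it hyperflex} is a point $p$ with $2p$
independent and $4p$ dependent.

If $a_0<a_1<\cdots$ is the vanishing sequence at a point, its {\it weight} is
$\sum(a_i-i)$. A general point has weight zero for any given series. We use two
consequences freely. If $Z$ is independent and $q$ is general, then $Z+mq$ is
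independent as long as its degree is at most $n$. If $p$ is fixed and $q$ is
general, the vanishing sequence of $V(-mq)$ at $p$ consists of the first $n-m$
terms of that of $V$. Moreover, by the Pl\"ucker formula, for $x$ general the
$j$-dimensional series $V(-(n-j)x)\subset H^0(L(-(n-j)x))$ has total weight
\begin{equation}\label{plu}
 je+j(j-1)g.
\end{equation}

Now let $n=2k+1$. Let $E$ be the vector bundle on $C_k$ with fibre
$H^0(L|_{2D})$ at $D$. The Terracini scheme $T_k(V)\subset C_k$ is defined by the
maximal minors of $V\otimes\mathcal O\to E$. Its points are the divisors $D$ with
$2D$ dependent, and all its components have codimension at most two. We denote by
$\xi$ the class of $p+C_{k-1}$ and by $\theta$ the pullback of the theta class.

\begin{lemma}\label{class}
If $T=T_k(V)$ is empty or has pure codimension two, then
\begin{equation}\label{tau}
 T\cdot\xi^{k-2}=\tau:=2\big((e+g)^2+e-5g\big).
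\end{equation}
If moreover $k=3$, then $T\cdot(g\xi-\theta)=8g(e+g-2)$.
\end{lemma}

\begin{proof}
On $C_m$, the bundle with fibres $H^0(L|_Z)$ has Chern class
$(1-\xi)^{m-d+g-1}\exp(\theta/(1-\xi))$ by \cite[Lemma VIII.2.5]{ACGH}. The
doubling map $C_k\to C_{2k}$ pulls $\xi,\theta$ back to $2\xi,4\theta$. Hence
Porteous' formula gives
\[ [T]=2(e-g+1)(e-g)\,\xi^2+8(e-g)\,\xi\theta+8\,\theta^2. \]
Both claims follow from $\xi^{k-i}\theta^i=g(g-1)\cdots(g-i+1)$.
\end{proof}

The next lemma says that a dependence occurring in codimension one involves at
most two points.

\begin{lemma}\label{two}
Let $m_1,\ldots,m_s$ be positive integers with $\sum m_i\leq n-1$ and $m_i\leq2$
for $i\geq2$. Let $Z\subset C^s$ be an irreducible hypersurface along which
$\sum m_iz_i$ is dependent. Then there is a set $J$ of at most two indices such
that $Z$ is the preimage of a hypersurface $Z_J\subset C^J$ along which
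$\sum_{i\in J}m_iz_i$ is dependent. If $|J|=2$, then $Z_J$ dominates both factors.
\end{lemma}

\begin{proof}
The hypersurface $Z$ is not a diagonal, because general points impose independent
conditions. Let $J$ be the set of indices $i$ such that the projection of $Z$
forgetting $z_i$ is dominant. Then $Z$ is the preimage of some $Z_J$. The other
points are general, so $\sum_Jm_iz_i$ is dependent on $Z_J$.

Assume $|J|\geq3$, and choose distinct $a,b,c\in J$ with $m_c\leq2$. Near a
general point of $Z_J$, the coordinate $z_c$ is a function of the others, with
nonzero derivatives in $z_a$ and $z_b$. Put $D=\sum_{J\setminus\{c\}}m_iz_i$. The
divisor $D+z_a+z_b$ has general support and degree at most $n$, so it is
independent. Choose $v\in\sn D\cap\sn{m_cz_c}$ of the form $\gamma(z_c)$ if
possible, and of the form $\gamma'(z_c)+\lambda\gamma(z_c)$ otherwise.

The expansion of $v$ in the basis $\gamma^{(j)}(z_i)$ of $\sn D$ involves $z_a$.
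Otherwise, moving only $z_a$ and $z_c$, we would find that $2z$ is dependent for
infinitely many $z$ with respect to the fixed series $V(-D+m_az_a)$, which has
dimension at least two. Let $\partial$ be a local vector field on $Z_J$ moving
$z_a,z_b$ and no other coordinate. Then $\partial v\in\sn{D+z_a+z_b}$, and the
highest derivative at $z_a$ shows that $\partial v\neq0$. Therefore
$\gamma(z_c)\notin\sn D$, $m_c=2$, and $\partial v=(\partial\lambda)\gamma(z_c)$.
It follows that
\[ \sn{2z_c}\subset\sn{D+z_a+z_b},\qquad \deg(D+z_a+z_b)\leq n-1. \]
Take a holomorphic family of sections $\sigma\in V(-D-z_a-z_b)$ with orders
exactly $m_a+1$ and $m_b+1$ at $z_a$ and $z_b$. They vanish doubly at $z_c$, so
$\partial\sigma/\partial z_a$ and $\partial\sigma/\partial z_b$ vanish at $z_c$.
These two sections span $V(-D)$ modulo $V(-D-z_a-z_b)$. Hence
$\gamma(z_c)\in\sn D$, a contradiction.
\end{proof}

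A {\it special correspondence} is an irreducible curve $\Gamma\subset C\times C$,
dominating both factors, such that $4x+2y$ is dependent for $(x,y)\in\Gamma$. We
put $Z_\Gamma=\{2x+y:(x,y)\in\Gamma\}\subset C_3$.

\begin{cor}\label{comp}
Let $V$ be immersive of dimension $2k+1\geq7$, and assume that $T_k(V)$ contains
no reduced divisor. Then every component of $T_k(V)$ is either $2p+C_{k-2}$ for a
hyperflex $p$, or $Z_\Gamma+C_{k-3}$ for a special correspondence $\Gamma$.
\end{cor}

\begin{proof}
Each component has codimension at most two and is a proper subset of the diagonal
divisor. It is thus the image of a hypersurface in $C^{k-1}$, to which we apply
Lemma \ref{two} with multiplicities $(4,2,\ldots,2)$. The set $J$ contains the
first index, because $V$ is immersive and $2y+2z$ is independent for $y\neq z$.
\end{proof}

\section{Monomial series and curves in $\PP^4$}\label{monomial}

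For a finite set $S$ of nonnegative integers containing $0$ and $1$, let $V_S$ be
the span of the monomials $u^i$, $i\in S$. We write $[z]$ for the point
$z\in\PP^1$ as a divisor. All points of $\CC^*$ have weight zero for $V_S$. For
$\zeta\neq0,1$, the divisor $\nu[1]+\mu[\zeta]$ is dependent if and only if
\begin{equation}\label{PQ}
 \zeta^iP(i)=Q(i)\quad\text{for all }i\in S
\end{equation}
for some polynomials $P,Q$, not both zero, with $\deg P<\mu$ and $\deg Q<\nu$.

These series are local models. If $V$ has vanishing sequence $S$ at $p$, choose
a basis $\sigma_j=u^{a_j}+\cdots$ in a local coordinate $u$. The {\it rescaled}
sections $\eps^{-a_j}\sigma_j(\eps u)$ depend holomorphically on $\eps$ on any
fixed disc, and specialize to the monomial basis of $V_S$ at $\eps=0$.

Recall that, by Rolle's theorem, a nonzero function $A(x)+R^xB(x)$, with $A,B$
real polynomials and $0<R\neq1$, has at most $\deg A+\deg B+1$ real zeros.

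\begin{lemma}\label{mon}
Let $\zeta\neq0,1$.
\begin{itemize}
\item[(i)] If $|S|\geq2\nu$, then $\nu[1]+[\zeta]$ is independent.
\item[(ii)] If $|S|\geq6$ and the two largest elements of $S$ are $d-1,d$, then
$2[1]+2[\zeta]$ is independent.
\item[(iii)] For $2\leq a<b$, let $M(t)$ be the determinant of the remainders of
$1,u,u^a,u^b$ modulo $(u-1)^2(u-t)^2$. Then $M$ has $a+b-5$ roots, all simple and
different from $0,1$. The first three remainders are independent for every $t$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A relation \eqref{PQ} reads $\zeta^i=Q(i)$. If $|\zeta|\neq1$, the function
$|\zeta|^{2x}-|Q(x)|^2$ has at most $2\nu-1$ real zeros. If $|\zeta|=1$, then
$|Q|^2-1$ vanishes identically, so $Q$ is constant and $\zeta=1$.

(ii) If $|\zeta|\neq1$, then $|\zeta|^{2x}|P(x)|^2-|Q(x)|^2$ has at most five real
zeros. Let $|\zeta|=1$. The determinant given by the exponents $0,1,d-1,d$ is, up
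to sign, $(\zeta^{d-1}-1)^2-(d-1)^2\zeta^{d-2}(\zeta-1)^2$. It is nonzero because
$|1+\zeta+\cdots+\zeta^{d-2}|<d-1$.

(iii) Let $\gamma=(1,u,u^a,u^b)$ and
$\Delta(s,t)=\det(\gamma(s),\gamma'(s),\gamma(t),\gamma'(t))$. This is symmetric
and homogeneous of degree $a+b-1$, and $\Delta(1,t)=\pm(t-1)^4M(t)$. We have
$M(0)=\pm(b-a)$ and $M(1)\neq0$, so $\deg M=a+b-5$.

Suppose that $\zeta$ is a multiple root, and let $\sigma\neq0$ vanish on
$2[1]+2[\zeta]$. By Euler's relation both partial derivatives of $\Delta$ vanish
at $(1,\zeta)$. The divisors $2[1]+[\zeta]$ and $[1]+2[\zeta]$ are independent by
(i), so $\sigma''(\zeta)=\sigma''(1)=0$. The section with a triple zero at $1$ is
unique up to a scalar, and its four coefficients are nonzero. Hence
$\sigma(\zeta u)$ is proportional to $\sigma(u)$, which forces $\zeta=1$.

The last assertion is clear if $M(t)\neq0$. If $t\neq0,1$ and
$u^a+\alpha u+\beta$ has double zeros at $1$ and $t$, then $t^{a-1}=t^a=1$, which
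is absurd.
\end{proof}

Let $H_j$ be the complete symmetric polynomial of degree $j$. The coefficient of
$u^{m-1}$ in the remainder of $u^j$ modulo $\prod_{i=1}^m(u-z_i)$ is
$H_{j-m+1}(z)$. So, for $S=\{0,1,\ldots,m-2,d-1,d\}$,
\begin{equation}\label{corner}
 [z_1]+\cdots+[z_m]\text{ is dependent}\iff H_{d-m}(z)=H_{d-m+1}(z)=0.
\end{equation}

\begin{lemma}\label{rec}
If $z\neq0$ and the coordinates of $z$ take at most two values, then no two
consecutive $H_j(z)$ vanish.
\end{lemma}

\begin{proof}
We have $\sum H_jw^j=(1-sw)^{-p}(1-tw)^{-q}$ with $p,q>0$. If $st=0$, no
coefficient vanishes. Otherwise, logarithmic differentiation gives
\[ (j+1)H_{j+1}=\big(j(s+t)+ps+qt\big)H_j-(j+p+q-1)\,st\,H_{j-1}, \]
and two consecutive zeros would propagate down to $H_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
The map is an embedding, as $S=\{0,1,2,d-1,d\}$ contains $0,1,d-1,d$. By
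\eqref{corner} and Lemma \ref{rec}, the only point of $T_2(V_S)$ in $\Sym^2\Af^1$
is $2[0]$. Since $V_S(-2[\infty])=\sn{1,u,u^2}$, no divisor $[\infty]+[t]$ with
$t\neq\infty$ lies in $T_2(V_S)$. Thus $T_2(V_S)\subset\{2[0],2[\infty]\}$.
\end{proof}

Call a triple $2\leq a<b<c$ {\it isolated} if $T_2(V_{\{0,1,a,b,c\}})$ has no
point in $\Sym^2\Af^1$ other than $2[0]$. The proof above and the symmetry
$u\mapsto1/u$ show that $(2,4,5)$, $(2,5,6)$ and $(3,4,5)$ are isolated.

\begin{lemma}\label{length}
Let $W$ be a five-dimensional series with vanishing sequence $(0,1,a,b,c)$ at
$p$, where $(a,b,c)=(2+\lambda_1,3+\lambda_2,4+\lambda_3)$ is isolated. Then the
length of $T_2(W)$ at $2p$ is
\[ m(\lambda)=\tfrac12\big(\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3
 +2\lambda_1+\lambda_2\big). \]
\end{lemma}

\begin{proof}
Give the elementary symmetric coordinates at $2p$ the weights $1$ and $2$. The
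scheme is defined by the maximal minors of a $4\times5$ matrix of remainders. Its
$(i,j)$ entry has order at least $a_j-i$, and the part of that weight is the
corresponding entry for the monomial series. If $(a,b)=(2,3)$, one minor is a
unit. Otherwise the monomial minors cut out the origin and have a Hilbert--Burch
resolution. Their relations, the rows of the matrix, lift to relations among the
minors for $W$. The two lengths are therefore equal. With $A=a+b+c-5$, the graded
resolution gives the value
$\frac14\big(\sum_{i=0}^3(A-i)^2-\sum_{j=0}^4(A-a_j)^2\big)=m(\lambda)$.
\end{proof}

\section{Special correspondences of a $g^6_d$}\label{corr}

In this section $U\subset H^0(L)$ has dimension seven, so $e=d-6$, and satisfies:
\begin{itemize}
\item[$(*)$] $2x+2y+2z$ is independent for all distinct $x,y,z$ outside some
finite set.
\end{itemize}
Note that, if $2y$ is independent, the scheme $T_3(U)\cap(y+C_2)$ is
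$T_2(U(-2y))$.

Let $(x,y)$ be a general point of a special correspondence $\Gamma$. The
{\it $x$-level} of a nonzero $v\in U^*$ is the least $i$ with $v\in\sn{(i+1)x}$.
The $x$-levels occurring in $\sn Z$ are the elements of $\{0,\ldots,6\}$ missing
from the vanishing sequence of $U(-Z)$ at $x$. Differentiation along $\Gamma$
raises the level of a family of vectors by one, unless it is already $6$. The
same applies to $y$-levels.

Let $r\in\sn{4x}\cap\sn{2y}$ be a nonzero vector of minimal $y$-level $\mu-1$. It
is unique up to a scalar. Let $\nu-1$ be its $x$-level. Then $\mu\in\{1,2\}$, and
$\nu\in\{3,4\}$ by $(*)$. We call $(\nu,\mu)$ the {\it type} of $\Gamma$.

\begin{lemma}\label{types}
With this notation, the following hold:
\begin{itemize}
\item[(i)] If $i+j=7$, $i\geq\nu$ and $j\geq\mu$, then the orders
$\mu-1,\ldots,\mu-1+i-\nu$ are missing from $U(-ix)$ at $y$. Both $U(-ix)$ at $y$
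and $U(-jy)$ at $x$ have weight at least $(i-\nu+1)(j-\mu+1)$.
\item[(ii)] For the types $(4,2)$, $(4,1)$, $(3,2)$, the curve $Z_\Gamma$ is a
component of $T_3(U)$ of multiplicity $1$, $3$, $3$, respectively.
\item[(iii)] The transpose of $\Gamma$ is not special.
\item[(iv)] Among the points $y$ corresponding to a general $x$ under all special
correspondences, at most one has $\mu=1$ and at most one has $\nu=3$. If one has
type $(3,1)$, there is no other.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows by taking successive derivatives of $r$.

If $\mu=1$, the $x$-levels in $\sn{2y}$ are $\nu-1,\nu$, and those in $\sn{4y}$ are
$\nu-1,\ldots,\nu+2$. If $\mu=2$, then $\gamma(y)$ has $x$-level $l\geq4$. In fact
$l=6$, since otherwise the levels in $\sn{2y}$ would be $l,l+1$. So the levels in
$\sn{2y}$ are $\nu-1,6$, and those in $\sn{4y}$ are $\nu-1,\nu,\nu+1,6$. In both
cases $\sn{4y}\cap\sn{2x}=0$, which is (iii). For the three types in (ii), the
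vanishing sequence of $U(-2y)$ at $x$ is
\[ (0,1,2,4,5),\qquad(0,1,2,5,6),\qquad(0,1,3,4,5). \]
As $y+C_2$ is transversal to $Z_\Gamma$ at $2x+y$, Lemma \ref{length} gives (ii).

Finally let $y\neq y'$ correspond to $x$. If both have $\mu=1$, then
$\sn{2x+2y+2y'}\subset\sn{5x}$. If both have $\nu=3$, then $\sn{2y'}$ meets
$\sn{3x}\subset\sn{2x+2y}$. If $y$ has type $(3,1)$, then $\sn{2y'}$ meets
$\sn{4x}=\sn{2x+2y}$. Each case contradicts $(*)$.
\end{proof}

\begin{lemma}\label{low}
Assume that $L$ is nonspecial, put $\kappa=h^0(L)-7=e-g$, and let $\Gamma$ have
type $(\nu,\mu)$. Then $e\geq8-\nu-\mu$. If equality holds, then
\[ L\sim K_C+(\nu+\kappa)x+(\mu+\kappa)y\quad\text{on }\Gamma, \]
and, if also $\kappa=2$, then $U\supset H^0(L(-(\nu+1)x-(\mu+1)y))$.
\end{lemma}

\begin{proof}
Write $r$ as a combination of jets at $x$ and as a combination of jets at $y$.
Read as functionals on $H^0(L)$, the two expressions differ by a vector $o$ in the
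$\kappa$-dimensional space $U^\perp$. Its $j$-th derivative along $\Gamma$ is a
combination of the jets along $Z_j=(\nu+j)x+(\mu+j)y$, in which the highest jet at
$x$ occurs. So $o,\ldots,o^{(j)}$ are independent whenever $Z_j$ is independent
for $H^0(L)$. It follows that $h^1(L(-Z_\kappa))>0$. This bundle has degree
$2g+6-\nu-\mu-e$, which gives the first two claims. In the last case $L(-Z_1)$ has
degree $2g$, so $o,o'$ span $U^\perp$. Both annihilate $H^0(L(-Z_1))$.
\end{proof}

We call a curve $x+y+C\subset C_3$ a {\it line}; here $x=y$ is allowed. We say that
$U$ is {\it admissible} if $T_3(U)$ is a finite union of lines and curves
$Z_\Gamma$. An admissible series satisfies $(*)$ and is immersive, and only
finitely many divisors $2x+2y$ are dependent for it.

The analysis at a fixed point in the next proof is in the spirit of \cite{Ka,BP}.

\begin{lemma}\label{no31}
An admissible series has no special correspondence of type $(3,1)$.
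\end{lemma}

\begin{proof}
By Lemma \ref{types}(iv), such a $\Gamma$ is the only special correspondence, and
is the graph of a nonconstant map $\varphi\neq\mathrm{id}$. Let $q$ be a fixed
point with multiplier $\zeta$, and let $S$ be the vanishing sequence at $q$.
Rescaling shows that $3[1]+[\zeta]$ is dependent for $V_S$. Since $4[1]$ is
independent, Lemma \ref{mon}(i) gives $\zeta=0$. For $g=0$ this contradicts the
holomorphic fixed point formula $\sum(1-\zeta)^{-1}=1$, the sum having
$\deg\varphi+1\geq2$ terms.

For $g\geq1$ the map $\varphi$ is \'etale, so it has no fixed points. It is then
an automorphism with trace $2$ on $H^1(C,\QQ)$. Hence $\xi\cdot Z_\Gamma=3$ and
$\theta\cdot Z_\Gamma=4g+g+2\cdot2$, so $(g\xi-\theta)\cdot Z_\Gamma<0$. As
$g\xi-\theta$ has degree zero on lines, Lemma \ref{class} gives $e+g<2$. This is
impossible for $g\geq1$.
\end{proof}

\begin{prop}\label{noflex}
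If $U$ is immersive without hyperflexes and $T_3(U)$ contains no reduced divisor,
then $T_3(U)=\emptyset$.
\end{prop}

\begin{proof}
Assume that $T_3(U)\neq\emptyset$. By Corollary \ref{comp} it is a union of curves
$Z_\Gamma$; in particular $U$ is admissible and $\tau>0$. Let
$\alpha_1,\alpha_2,\alpha_3$ be the total degrees over the first factor of the
special correspondences of types $(4,2),(4,1),(3,2)$. Let $\beta_1,\beta_2,\beta_3$
be their total degrees over the second factor. Then $\alpha_2,\alpha_3\leq1$.
Lemma \ref{types}, and \eqref{plu} for $U(-5x)$ and $U(-3y)$, give
\begin{gather*}
 \tau=(2\alpha_1+\beta_1)+3(2\alpha_2+\beta_2)+3(2\alpha_3+\beta_3),\\
 2\alpha_1+4\alpha_2+3\alpha_3\leq2e+2g,\qquad
 2\beta_1+3\beta_2+4\beta_3\leq4e+12g.
\end{gather*}
By Clifford's theorem, if $e\leq5$ then $L$ is nonspecial and $g\leq e$.

If $g\geq2$, then $\beta_2=\alpha_2$ and $\beta_3=\alpha_3$, whence
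$\tau<4e+8g+8$. By \eqref{tau} this means $(e+g)^2\leq e+9g+3$, which forces
$(g,e)=(2,2)$. If $g\leq1$ and $\alpha_2=\alpha_3=0$, then $\tau\leq4e+8g$, so
$(g,e)$ is $(0,1)$ or $(1,2)$. The first is excluded by Lemma \ref{low}. If
$g\leq1$ and $\alpha_2+\alpha_3>0$, then
\[ \tau\leq6e+14g+2\alpha_2+3\alpha_3-\beta_3\leq6e+14g+4. \]
This gives $e\leq g+2$, while $e\geq3$ by Lemma \ref{low}. So $(g,e)=(1,3)$.

In each of the three surviving cases, some $\Gamma$ gives equality in Lemma
\ref{low}. Thus the class of $Ax+By$ is constant on $\Gamma$, with $A=\nu+\kappa$
and $B=\mu+\kappa$. Then $A\,x^*\omega=-B\,y^*\omega$ for all holomorphic forms
$\omega$ on $C$. Integrating $|\omega|^2$, we find $A^2\alpha=B^2\beta$, where
$\alpha,\beta$ are the degrees of $\Gamma$ over the two factors.

If $(g,e)=(2,2)$, then $(A,B)=(4,2)$. The points $x,y$ have the same canonical
image, so $\alpha=\beta=1$, a contradiction. If $(g,e)=(1,2)$, then $(A,B)=(5,3)$,
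so $9$ divides $\alpha\leq3$, which is absurd. If $(g,e)=(1,3)$, then $\alpha=1$,
which excludes $(A,B)=(5,4)$.

There remains $(g,e)=(1,3)$ with $(A,B)=(6,3)$. The class of $2x+y$ is then
constant and embeds $C$ as a plane cubic with $L=\mathcal O_C(3)$. By Lemma
\ref{low}, $U$ contains the cube of the equation of every tangent line. The dual
curve is an irreducible sextic and lies on no cubic, so these cubes span all
ternary cubics. Hence $U=H^0(L)$, which has dimension nine, a contradiction.
\end{proof}

\section{Terracini triples on monomial curves}\label{triples}

The series $V_S$ is invariant under $\CC^*$ and defined over $\QQ$. If $|S|=7$ and
$V_S$ satisfies $(*)$, its special correspondences are thus the graphs
$y=\zeta x$ for a finite Galois-stable set of numbers $\zeta\neq0,1$. None has
type $(3,1)$, by Lemma \ref{mon}(i). We let $n_1,n_2,n_3$ be the numbers of those
of types $(4,2),(4,1),(3,2)$.

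\begin{prop}\label{smoothmon}
Let $S=\{0,1,a,b,c,d-1,d\}$ with $1<a<b<c<d-1$ and $d\geq7$. Then $T_3(V_S)$ has
dimension one, and contains a reduced divisor with at least two points in $\CC^*$.
\end{prop}

\begin{proof}
The series is immersive, so $T_3(V_S)$ contains no surface, by Lemmas \ref{two}
and \ref{mon}(ii). It contains no divisor $[0]+[\infty]+[z]$ with $z\in\CC^*$,
because $2[z]$ is independent for $\sn{u^a,u^b,u^c}$. It remains to derive a
contradiction from the assumption that it contains no reduced divisor.

Put $\lambda=(a-2,b-3,c-4)$, so that
$0\leq\lambda_1\leq\lambda_2\leq\lambda_3\leq e$, and put
$\delta=\lambda_3-\lambda_1$. If $\lambda=(0,0,0)$, the two equations
\eqref{corner} have a nonzero solution of the form $(s,s,t,t,z,z)$, and $s,t,z$
are distinct by Lemma \ref{rec}. This excludes $\lambda=(0,0,0)$ and, by symmetry,
$\lambda=(e,e,e)$.

We claim that $n_2=0$. Otherwise the corresponding $\zeta$ is unique, hence real,
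and $\zeta^i=Q(i)$ on $S$ for a real cubic $Q$. For $\zeta>0$ there are at most
four solutions $i$, and for $\zeta=-1$ at most six. By symmetry we may assume
$\zeta<-1$. The function $R(x)=Q(x)|\zeta|^{-x}$ has at most three critical
points, and $R(i)=(-1)^i$ on $S$. It vanishes at some $x_0\in(d-1,d)$ and at
$+\infty$, so one critical point exceeds $x_0$. Hence $(-\infty,x_0]$ is a union of
at most three intervals on which $R$ is strictly monotone. Each contains at most
two elements of $S$, and the last at most one. But six elements of $S$ are smaller
than $x_0$. This proves the claim.

The triple $(a,b,c)$ is isolated. Indeed, a point $[s]+[t]\neq2[0]$ as in the
definition would have $s\neq t$, and $[s]+[t]+[\infty]$ would lie in $T_3(V_S)$.
The same holds at $\infty$, where $\lambda$ is replaced by
$\lambda'=(e-\lambda_3,e-\lambda_2,e-\lambda_1)$. So the lines $2[0]+C$ and
$2[\infty]+C$ occur with multiplicities $m(\lambda)$ and $m(\lambda')$. By
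Corollary \ref{comp} and \eqref{tau},
\begin{equation}\label{count}
 3(n_1+3n_3)=2e(e+1)-m(\lambda)-m(\lambda')=\tfrac12e(e+1)+X+\delta,
\end{equation}
where $X=\lambda_1(e-\lambda_2)+\lambda_2(e-\lambda_3)+\lambda_3(e-\lambda_1)$.

The net $V_S(-4[1])$ has total weight $3e$, of which $\lambda_1$ lies at $0$ and
$e-\lambda_3$ at $\infty$. By Lemma \ref{types}(i), it has weight at least $2$ at
each $\zeta$ of type $(4,2)$. For $\zeta$ of type $(3,2)$, it has weight at least
$4$ at $\zeta$ and at least $3$ at $\zeta^{-1}$. These points are distinct by
Lemma \ref{types}(iii). So $2n_1+7n_3\leq2e+\delta$, and \eqref{count} gives
\[ \tfrac12e(e+1)+X+\delta\leq3e+3\lfloor\delta/2\rfloor. \]
If $\delta\geq1$, then $X\geq\lambda_3(e-\lambda_1)\geq\delta e$. If $\delta=0$,
then $X=3\lambda_1(e-\lambda_1)\geq3(e-1)$. In both cases $e\leq2$.

By \eqref{count} a special correspondence exists. Lemma \ref{low} now shows that
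$e=2$, the type is $(4,2)$, and $(u-1)^5(u-\zeta)^3\in V_S$. So two of the
coefficients of $u^6,\ldots,u^2$ in this polynomial vanish. Up to sign, they are
\begin{gather*}
 3\zeta^2+15\zeta+10,\qquad \zeta^3+15\zeta^2+30\zeta+10,\qquad
 5(\zeta+1)(\zeta^2+5\zeta+1),\\
 10\zeta^3+30\zeta^2+15\zeta+1,\qquad \zeta(10\zeta^2+15\zeta+3).
\end{gather*}
The displayed factors are irreducible over $\QQ$ and pairwise nonproportional, a
contradiction.
\end{proof}

\begin{prop}\label{simplemon}
Let $S=\{0,1,2,4,5,f,h\}$ with $6\leq f<h$. Then $T_3(V_S)\cap\Sym^3\Af^1$ has
dimension one and contains a reduced divisor.
\end{prop}

\begin{proof}
The dimension statement follows from Lemma \ref{two}, since $(2,4,5)$ is isolated.
Assume that there is no reduced divisor. Then $(*)$ holds.

If $\zeta$ has type $(\nu,\mu)$ with $\nu+\mu=5$, then $(u-1)^\nu(u-\zeta)^\mu$
lies in $\sn{1,u,u^2,u^4,u^5}$. For type $(3,2)$ this gives $\zeta^2+6\zeta+3=0$.
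Both roots would occur, contrary to Lemma \ref{types}(iv). For type $(4,1)$ it
gives $\zeta=-3/2$, and interpolation at $0,1,2,4$ shows that
\[ \zeta^i=1-\tfrac52\,i+\tfrac{25}4\tbinom i2-\tfrac{375}{64}\tbinom i3
 \quad\text{for }i\in S. \]
This fails for $i=h\geq7$, by comparing denominators. So $n_2=n_3=0$.

Let $r_j(s,t,z)$ be the coefficient of $u^3$ in the remainder of $u^j$ modulo
$(u-s)^2(u-t)^2(u-z)^2$. It is homogeneous of degree $j-3$, and our scheme is
defined by $r_f=r_h=0$. Its components are the line $2[0]+C$ and $n_1$ curves
$Z_\Gamma$, all of multiplicity one. Each pulls back to three double lines through
the origin of $\Af^3$. By B\'ezout's theorem,
\[ (f-3)(h-3)=6(n_1+1). \]
The pencil $V_S(-5[1])$ has total weight $2(h-6)$, of which $h-f-1$ lies at
$\infty$. So $2n_1\leq f+h-11$. Together these give $(f-6)(h-6)\leq0$. Hence $f=6$
and $n_1=(h-5)/2\geq1$.

Now $r_6(1,1,\zeta)=4(\zeta^2+3\zeta+1)$ is irreducible, so $n_1=2$ and $h=9$.
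Modulo this quadratic, the linear recurrence for the remainders gives
\[ r_7=5+10\zeta,\qquad r_8=-4-20\zeta,\qquad r_9=50+110\zeta\neq0 \]
at $(1,1,\zeta)$, a contradiction.
\end{proof}

\section{Hyperflexes and the classification}\label{flex}

\begin{prop}\label{key}
Let $U$ be an admissible series and let $p$ be a hyperflex of $U$. Then $T_3(U)$
contains a line $p+q+C$ with $q\neq p$.
\end{prop}

\begin{proof}
Assume the contrary. Let $(a_0,\ldots,a_6)=(0,1,a,b,c,f,h)$ be the vanishing
sequence at $p$, so $b\geq4$, and let $\sigma_j=u^{a_j}+\cdots$ be an adapted
basis. Put $W_0=U(-cp)$ and $\Pi_0=U(-fp)$. The total weight of the pencil $\Pi_0$
away from $p$ is
\begin{equation}\label{rho}
 \rho=2d+2g-1-f-h,
\end{equation}
and every pencil in $U$ has total weight at least $\rho$ away from $p$. The net
$W(s,t)=U(-2s-2t)$ defines a holomorphic map from a punctured neighbourhood of
$(p,p)\in C\times C$ to the Grassmannian $G=G(3,U)$.

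\smallskip
{\it Step 1: the limits of $W(s,t)$.}
Blow up $(p,p)$, writing $s=\eps$ and $t=\eps w$; the other chart is symmetric.
Let $v_j(\eps,w)\in\CC^4$ be the remainder of $\eps^{-a_j}\sigma_j(\eps u)$ modulo
$(u-1)^2(u-w)^2$, and put $M_j=\det(v_0,v_1,v_2,v_j)$. By Lemma \ref{mon}(iii),
the vectors $v_0,v_1,v_2$ are independent near $\eps=0$, and $M_3(0,w)=M(w)$. So,
for $\eps\neq0$, the net $W(s,t)$ consists of the sections $\sum c_j\sigma_j$ such
that $(c_3,\ldots,c_6)$ is annihilated by
\[ \ell=(M_3,\ \eps^{c-b}M_4,\ \eps^{f-b}M_5,\ \eps^{h-b}M_6), \]
the other coefficients being determined and of the form
$c_i=\sum_{j\geq3}O(\eps^{a_j-a_i})c_j$. In particular,
\begin{equation}\label{order}
 W(\eps,\eps w)=W_0+O(\eps^{c-b})\qquad\text{if }M(w)\neq0.
\end{equation}

Let $\zeta$ be one of the $a+b-5$ roots of $M$. It is simple, so $\eps$ and
$\eta=M_3$ are local coordinates at $(0,\zeta)$. The vector $\ell$ does not vanish
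identically on $\eta=0$, as only finitely many divisors $2s+2t$ are dependent.
Therefore
\[ \ell=\eta\big((1,0)+O(\eps)\big)+\eps^l\big((0,\ell_\zeta)+O(\eps)\big) \]
for some $l\geq1$ and some nonzero linear form $\ell_\zeta$ on $W_0$. Put
$\Pi_\zeta=\ker\ell_\zeta\subset W_0$. The limits of $W(s,t)$ at $(0,\zeta)$ form
the projective line
\[ \Lambda_\zeta=\{W:\Pi_\zeta\subset W\subset U(-bp)\}\subset G. \]

\smallskip
{\it Step 2: the divisor of cuspidal nets.}
Call $z$ a {\it cusp} of $W\in G$ if $W\to H^0(L|_{2z})$ has rank at most one. Let
$\K\subset G\times C$ be the determinantal scheme of such pairs. As $U$ is
immersive, $\K$ is Cohen--Macaulay of codimension two. It is finite over $G$. The
length of its fibre at $(W,z)$ is $b_0+b_1-1$, where $b_0<b_1$ are the first two
vanishing orders of $W$ at $z$.

Choose a closed disc $B$ about $p$ such that $\Pi_0$ and all the $\Pi_\zeta$ have
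weight zero on $B\setminus\{p\}$, and put $\Omega=C\setminus B$. The open set
$G^\circ$ of nets without cusps on $\partial B$ contains every $\Lambda_\zeta$.
The projection $\K\cap(G^\circ\times\Omega)\to G^\circ$ is finite. Pushing forward
the fundamental cycle, we obtain an effective divisor $\D$ on $G^\circ$. Since
$\K$ is Cohen--Macaulay, $\mult_W\D$ is at least the length of the fibre over $W$.
Furthermore,
\begin{equation}\label{degree}
 \D\cdot\Lambda_\zeta\geq\rho.
\end{equation}
To see this, move $\Lambda_\zeta$ to a general nearby line
$\{\Pi\subset W\subset\Pi'\}$. It is not contained in $\D$. As $U$ is immersive,
the general pencil $\Pi$ has only simple ramification, so it has at least $\rho$
ramification points in $\Omega$. Each of them is a cusp of some net on the line.

\smallskip
{\it Step 3: counting cusps.}
For general $x$ near $p$, let $\alpha_1,\alpha_2,\alpha_3$ be the numbers of points
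$y\in\Omega$ corresponding to $x$ with types $(4,2),(4,1),(3,2)$. No other type
occurs, by Lemma \ref{no31}. As $x\to p$, the series $U(-5x)$ and $U(-4x)$ tend
to $\Pi_0$ and $W_0$. Lemma \ref{types}(i) and semicontinuity give
\begin{equation}\label{bounds}
 \rho\geq2\alpha_1+4\alpha_2+3\alpha_3,\qquad
 \mult_{W_0}\D\geq\alpha_1+2\alpha_2+2\alpha_3.
\end{equation}

Let $\pi:Y\to Y_0$ be a sequence of point blow-ups of a small neighbourhood $Y_0$
of $(p,p)$ that resolves the map $W(s,t)$. By Step 1, we may assume that $Y$ maps
into $G^\circ$. If $W(s,t)$ has a cusp $z\in\Omega$, then $s+t+z\in T_3(U)$. By
our assumption, and for $Y_0$ small enough, this divisor lies on $2p+C$ or on some
$Z_\Gamma$. Hence $s=t$. So the pullback $\D_Y$ is defined, and $F=\pi_*\D_Y$ is a
multiple of the diagonal.

The coefficient of the diagonal is computed on a transversal curve $s=x$. It is
the sum of the lengths of $T_3(U)\cap(x+C_2)$ at the points $2x+y$ with
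$y\in\Omega$. The divisor $x+C_2$ meets $Z_\Gamma$ at $2x+y$ with multiplicity
two. Thus Lemma \ref{types}(ii) gives
\[ \mult_{(p,p)}F=2(\alpha_1+3\alpha_2+3\alpha_3). \]

Let $E_0$ and $Z$ be the strict and total transforms in $Y$ of the first
exceptional curve, and let $m_0$ be the coefficient of $E_0$ in $\D_Y$. We have
$Z\cdot E_0=-1$, and $Z$ has degree zero on the other exceptional curves. As
$\D_Y-\pi^*F$ is exceptional, this gives
\[ \mult_{(p,p)}F=m_0+\D_Y\cdot Z. \]
By \eqref{order}, $m_0\geq(c-b)\mult_{W_0}\D$. Every exceptional curve is either
contracted in $G$ or mapped onto some $\Lambda_\zeta$, and over each root $\zeta$
there is one of the second kind. So $\D_Y\cdot Z\geq(a+b-5)\rho$ by
\eqref{degree}. We conclude that
\begin{equation}\label{mainineq}
 2\alpha_1+6\alpha_2+6\alpha_3\geq(c-b)(\alpha_1+2\alpha_2+2\alpha_3)+(a+b-5)\rho.
\end{equation}
If $c-b\geq2$, then \eqref{mainineq} and \eqref{bounds} give
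$\rho\leq2\alpha_2+2\alpha_3\leq\frac23\rho$. If $a+b-5\geq2$, they give
$2\rho\leq\alpha_1+4\alpha_2+4\alpha_3\leq\frac43\rho$. Hence either $\rho=0$ or
$(a,b,c)=(2,4,5)$.

\smallskip
{\it Step 4: degeneration to a monomial curve.}
Let $S$ be the vanishing sequence at $p$. If $\rho=0$, then \eqref{rho} gives
$g=0$, $f=d-1$ and $h=d$. Rescaling is then a degeneration of $U$ to $V_S$ on all
of $\PP^1$, and Proposition \ref{smoothmon} applies. If $(a,b,c)=(2,4,5)$, we
rescale locally and use Proposition \ref{simplemon}.

In both cases $T_3(V_S)$ has dimension one at a reduced divisor $D_0$ with at
least two points in $\CC^*$. The relative Terracini scheme of the rescaled family
has dimension at least two at $(D_0,0)$, so near this point it is not contained in
the fibre $\eps=0$. Undoing the rescaling, we find reduced divisors
$s+t+z\in T_3(U)$ with $s,t\neq p$ arbitrarily close to $p$. They lie on no curve
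$Z_\Gamma$. For $s,t$ close enough to $p$, they lie on none of the finitely many
lines in $T_3(U)$ either. This contradicts admissibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V\subset H^0(L)$ define the embedding. For a rational or elliptic normal
curve, $V=H^0(L)$ and $L(-2D)$ is nonspecial for every $D\in C_k$. So $T_k(V)$ is
empty. The dimension statement holds because all components of $T_k(V)$ have
codimension at most two.

Conversely, assume that $\Ter_k(C)=\emptyset$, so that Corollary \ref{comp}
applies. Let $D\in C_{k-3}$ be general and put $U=V(-2D)\subset H^0(L(-2D))$. Then
$T_3(U)$ consists of the divisors $D'$ with $D'+D\in T_k(V)$. It is thus the union
of the following curves, where $\Gamma$ runs over the special correspondences
of $V$:
\begin{itemize}
\item[(a)] the curves $Z_\Gamma$;
\item[(b)] the lines $2p+C$, where $p$ is a hyperflex of $V$, or $(p,y)\in\Gamma$
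with $y\in D$;
\item[(c)] the lines $x+y+C$, where $(x,y)\in\Gamma$ and $x\in D$.
\end{itemize}
In particular $U$ is admissible, and each point $p$ in (b) is a hyperflex of $U$.

Such a point $p$ is none of the points $x,y$ in (c). If $p$ is a hyperflex of $V$,
this follows from the generality of $D$. If $(p,y_0)\in\Gamma$ with $y_0\in D$,
generality leaves only the possibility that $(y_0,p)$ also lies on a special
correspondence. That is excluded by Lemma \ref{types}(iii), applied to $U$.
Proposition \ref{key} therefore shows that there are no lines of the form (b).

It follows that $V$ has no hyperflexes and, if $k\geq4$, no special
correspondences. Hence $T_k(V)=\emptyset$, by Corollary \ref{comp} for $k\geq4$
and by Proposition \ref{noflex} for $k=3$. Lemma \ref{class} now gives
\[ (e+g)^2+e=5g, \]
which has no solutions with $e\geq2$. For $e\leq1$, Clifford's theorem gives
$g\leq e$, so $(g,e)$ is $(0,0)$ or $(1,1)$. These are the rational normal curve
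and the elliptic normal curves.
\end{proof}

The proof needs a third point of tangency, and Theorem \ref{four} shows that
hyperflexes can account for the whole Terracini scheme when there are only two.
This leaves one case of the problem open.

\begin{question}\label{quest}
Which smooth curves in $\PP^4$ have pairwise disjoint tangent lines? Is every such
curve of positive genus an elliptic normal quintic?
\end{question}

\end{document}
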